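\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}

\title{Exact Bohmian trajectories of multidimensional Gaussian wave packets: Closed forms and their sharp limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian wave packets in quadratic potentials supply the standard exact benchmarks for quantum trajectory methods. Their Bohmian trajectories are known in closed form when the motion separates into one-dimensional problems. We determine how far this extends. In two dimensions, one explicit quadrature gives every trajectory, for arbitrary driving, mode coupling, and Caldeira--Leggett damping. For the free particle and for driven isotropic oscillators and barriers, we classify all packets whose complex width matrix has distinct eigenvalues. A nonseparable planar packet requires elliptic integrals. For an indecomposable packet in three or more dimensions, no coordinate of any off-center trajectory can be expressed through algebraic operations, exponentials, and quadratures. The reason is that the differential Galois group of the flow is the full complex orthogonal group. We prove the same obstruction for almost every initial packet in every quadratic potential that is analytic in time, with or without dissipation. For free packets, a two-term recurrence with an explicit error bound supplies reference trajectories in any dimension.
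\end{abstract}

\begin{keyword}
Gaussian wave packets \sep Bohmian trajectories \sep quantum hydrodynamics \sep symbolic computation \sep differential Galois theory \sep open quantum systems
\end{keyword}

\end{frontmatter}

\noindent
{\bf METHOD SUMMARY}

\begin{small}
\noindent
{\em Nature of problem:} \\
Decide which multidimensional Gaussian packets have closed-form Bohmian trajectories, and give the formulas where they exist. \\
{\em Solution method:} \\
The guidance equation is continued to complex time, where its monodromy is generated by reflections. A minimum principle shows that these reflections generate an infinite group. Scaling carries the result from free motion to general quadratic dynamics. \\
{\em Restrictions:} \\
The state is a single Gaussian. Width matrices with repeated eigenvalues are not classified. For general potentials and open systems, the obstruction holds outside a null set of initial packets. All results are analytical, and no software is presented.
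\end{small}

\section{Introduction}
\label{sec:intro}

A Gaussian wave packet (GWP) in a quadratic potential remains Gaussian, and in any dimension its parameters follow from linear classical mechanics \cite{Heller,Hagedorn}. This makes GWPs the natural test cases for numerical methods built on Bohmian trajectories \cite{Bohm,Holland,Wyatt}. Maddox, Gilani, Heck, and Mattingly recently organized the one-dimensional theory into the symbolic framework \texttt{GWPTools} \cite{Maddox}. Its trajectories come from inverting the cumulative probability:
\begin{equation}
x(c,t)=x_t+\frac{\operatorname{erf}^{-1}(2c-1)}{\sqrt{2\re\alpha_t}},\qquad 0<c<1,
\label{eq:quantile}
\end{equation}
where $x_t$ is the center and $\alpha_t$ the shape parameter. That work also prototypes two-dimensional and dissipative states, without trajectory formulas for them, and proposes to extend exact modeling to more complicated systems.

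Equation \eqref{eq:quantile} depends on the ordering of points on a line. The explicit multidimensional solutions known to us rely on separation of variables or on symmetry. Recent examples are isotropic free packets \cite{Antil} and a two-particle squeezed state, with and without damping \cite{Mousavi}. For a coupled planar model with indefinite kinetic energy, Dey and Fring \cite{Dey} derived the linear equation for the displacement from the center and studied it numerically. The planar free problem also describes energy flow in light beams with general astigmatism \cite{Arnaud,Bekshaev}. The feature that is absent in one dimension is a rotation of the fluid inside the density ellipsoid. It is familiar from affine gas flows \cite{Dyson}, and Abdelgalil and Georgiou \cite{Abdelgalil} describe it as a holonomy of Gaussian transport. Separately, integrals of three-dimensional Bohmian motion have been studied for superpositions of eigenstates \cite{Contopoulos}, and Morales-Ruiz \cite{Morales} used differential Galois theory to show that semiclassical propagators of integrable systems have closed forms. To our knowledge, it has not been decided whether the trajectories of a single Gaussian inherit the solvability of its wavefunction.

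We answer this question in three parts. First, we extend Eq.~\eqref{eq:quantile} to all planar packets, including driven, coupled, and damped ones. Second, for constant isotropic curvature, which covers the isotropic version of every model in the analytical library of Ref.~\cite{Maddox}, we give a necessary and sufficient condition for closed forms, assuming only that the width matrix has distinct eigenvalues. Third, we prove that in three or more dimensions closed forms fail for almost every packet in every analytic quadratic model. Two is therefore the largest dimension in which a general trajectory formula by quadratures exists.

\section{Theoretical Framework}
\label{sec:theory}

\subsection{The Matrix Parameterization}

We use mass-weighted coordinates $x\in\RR^d$ and set $\hbar=1$. The initial state is
\begin{equation}
\Psi_0(x)\propto\exp\Big(\tfrac{i}{2}(x-q_0)^\T W_0(x-q_0)+ip_0^\T(x-q_0)\Big),\qquad W_0=A_0+iB_0,
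\end{equation}
where $A_0$ and $B_0$ are real symmetric and $B_0$ is positive definite. In the notation of Ref.~\cite{Maddox}, $W_0=2i\alpha_0$. We call the width matrix $W_0$ \emph{simple} if its eigenvalues are distinct. We call it \emph{indecomposable} if $A_0$ and $B_0$ have no common invariant subspace in $\RR^d$ other than $0$ and $\RR^d$. An orthogonal change of coordinates splits any $W_0$ into indecomposable diagonal blocks, and $\Psi_0$ into the corresponding factors.

The potential is $V_1(t)^\T x+\frac12x^\T K(t)x$. To include dissipation, let the Wigner function $f$ obey
\begin{equation}
\partial_tf=-p\cdot\nabla_xf+\nabla_p\cdot\big[(V_1+Kx+\Lambda p)f\big]+\nabla_p\cdot(D\nabla_pf),
\label{eq:wigner}
\end{equation}
with a real friction matrix $\Lambda(t)$ and a positive semidefinite diffusion matrix $D(t)$. Schr\"odinger evolution is the case $\Lambda=D=0$. The Caldeira--Leggett equation \cite{Caldeira} has $\Lambda=2\gamma I$ and $D=2\gamma k_BT\,I$.

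The solution is a nondegenerate Gaussian for $t\ge0$. Denote its mean by $(q_t,p_t)$ and its covariances by $\Sigma=\operatorname{Cov}(x,x)$, $C=\operatorname{Cov}(p,x)$, and $P=\operatorname{Cov}(p,p)$. Taking moments of Eq.~\eqref{eq:wigner} gives
\begin{subequations}
\label{eq:moments}
\begin{align}
\dot q_t&=p_t,\qquad \dot p_t=-V_1-Kq_t-\Lambda p_t,\\
\dot\Sigma&=C+C^\T,\qquad \dot C=P-K\Sigma-\Lambda C,\\
\dot P&=-KC^\T-CK-\Lambda P-P\Lambda^\T+2D,
\end{align}
\end{subequations}
with initial values
\begin{equation}
\Sigma_0=\tfrac12B_0^{-1},\qquad C_0=A_0\Sigma_0,\qquad P_0=A_0\Sigma_0A_0+\tfrac12B_0.
\label{eq:initial}
\end{equation}

The Bohmian velocity is the current divided by the density, $\int pf\,dp/\!\int f\,dp$. For a Gaussian this equals $p_t+C\Sigma^{-1}(x-q_t)$. Every trajectory is therefore $x(t)=q_t+\xi(t)$, with \emph{displacement} $\xi(t)=X(t)\xi(0)$ and
\begin{equation}
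\dot X=A(t)X,\qquad X(0)=I,\qquad A=C\Sigma^{-1}.
\label{eq:flow}
\end{equation}
Since $\dot\Sigma=A\Sigma+\Sigma A^\T$, uniqueness of solutions gives
\begin{equation}
X\Sigma_0X^\T=\Sigma,\qquad\text{so that}\qquad YY^\T=\Sigma\quad\text{for}\quad Y=X\Sigma_0^{1/2}.
\label{eq:invariant}
\end{equation}
In particular, $\xi^\T\Sigma^{-1}\xi$ is conserved. For $d=1$ this is Eq.~\eqref{eq:quantile}. For $d\ge2$ it leaves a rotation undetermined.

\subsection{Exact Trajectories in Two Dimensions}

\begin{proposition}
\label{prop:planar}
Let $d=2$, let the coefficients of Eq.~\eqref{eq:wigner} be continuous, and put $\Delta=\det\Sigma$. Then
\begin{equation}
X(t)=L(t)\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}L(0)^{-1},\qquad
L=\frac1{\sqrt{\Sigma_{11}}}\begin{pmatrix}\Sigma_{11}&0\\\Sigma_{12}&\sqrt\Delta\end{pmatrix},
\label{eq:planar}
\end{equation}
where
\begin{equation}
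\theta(t)=\int_0^t\frac{C_{12}\Sigma_{11}-C_{11}\Sigma_{12}}{\Sigma_{11}\sqrt\Delta}\,dt'.
\label{eq:theta}
\end{equation}
\end{proposition}

\begin{proof}
We have $LL^\T=\Sigma$, so $O=L^{-1}XL(0)$ is orthogonal by Eq.~\eqref{eq:invariant}. Hence $\dot OO^{-1}=L^{-1}AL-L^{-1}\dot L$ is antisymmetric. The second term is lower triangular, so the $(1,2)$ entry is $A_{12}L_{22}/L_{11}=A_{12}\sqrt\Delta/\Sigma_{11}$. Finally, $A_{12}=(C_{12}\Sigma_{11}-C_{11}\Sigma_{12})/\Delta$.
\end{proof}

\subsection{The Meaning of a Closed Form}

We regard functions as germs at $t=0$. Let $F\supseteq\CC(t)$ be a field of meromorphic germs that is closed under differentiation. A function is \emph{Liouvillian over $F$} if it lies in a field obtained from $F$ by finitely many adjunctions of algebraic elements, exponentials, and indefinite integrals. It is \emph{elementary} if logarithms are the only integrals needed. When no field is named, $F=\CC(t)$. Error functions, incomplete elliptic integrals, and finitely nested integrals of them are all Liouvillian.

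Suppose that $F$ contains the entries of $\Sigma$ and $C$. The \emph{differential Galois group} $G$ consists of the automorphisms of $F(Y)$ that fix $F$ and commute with $d/dt$. Each acts by $Y\mapsto YR$ with a constant matrix $R$. These matrices form a Zariski-closed group, and the fixed field of $G$ is $F$ \cite[Ch.~1]{PutSinger}. By Eq.~\eqref{eq:invariant},
\[
G\subseteq O(d,\CC)=\{R:RR^\T=I\}.
\]
We call the flow \emph{full} over $F$ if equality holds.

\begin{proposition}
\label{prop:full}
Suppose that the flow is full over $F$, and let $\xi$ be a real displacement with $\xi(0)\ne0$.
\begin{enumerate}
\item[(a)] If $d\ge3$, then $b^\T\xi$ is not Liouvillian over $F$ for any $b\in\CC^d\setminus\{0\}$.
\item[(b)] If $d\ge2$, then every polynomial relation over $F$ among the coordinates of $\xi$ is a multiple of $\xi^\T\Sigma^{-1}\xi-\xi(0)^\T\Sigma_0^{-1}\xi(0)=0$.
\end{enumerate}
\end{proposition}

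\begin{proof}
Write $\xi=Y\eta$ with $\eta\in\RR^d\setminus\{0\}$.

(a) The map $v\mapsto b^\T Yv$ is nonzero and $G$-equivariant. It is injective because $G$ is irreducible on $\CC^d$. Its image is $G$-stable, so the monic scalar equation of order $d$ with this solution space has coefficients in $F$. If such an equation has a nonzero Liouvillian solution, then it has a solution $y\ne0$ with $\dot y/y$ algebraic over $F$ \cite[Prop.~1.45]{PutSinger}. The line $\CC y$ would then have a finite $G$-orbit, and the connected group $SO(d,\CC)$ would fix it. This is impossible, since $SO(d,\CC)$ is irreducible for $d\ge3$.

(b) Let $g\in F[x]$ satisfy $g(Y\eta)=0$. The group $G$ is transitive on the complex quadric $y^\T y=\eta^\T\eta$, so $g(Yy)$ vanishes there. Expand the coefficients of this polynomial in a $\CC$-basis of $F(Y)$. By the Nullstellensatz, each component is divisible by $y^\T y-\eta^\T\eta$. Substituting $y=Y^{-1}x$ shows that $x^\T\Sigma^{-1}x-\eta^\T\eta$ divides $g$ over $F(Y)$, and hence over $F$.
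\end{proof}

\subsection{The Scope of Analytical Trajectories}

Our first theorem treats the free particle ($\kappa=0$), the isotropic oscillator ($\kappa>0$), and the isotropic barrier ($\kappa<0$), with arbitrary forcing $V_1(t)$.

\begin{theorem}
\label{thm:isotropic}
Let $K=\kappa I$ be constant, let $\Lambda=D=0$, and let $W_0$ be simple and indecomposable.
\begin{enumerate}
\item[(i)] If $d=1$, every displacement is elementary.
\item[(ii)] If $d=2$, the angle \eqref{eq:theta} is an elliptic integral in an elementary function of $t$, and no nonzero displacement is elementary.
\item[(iii)] If $d\ge3$, no coordinate of any nonzero displacement is Liouvillian.
\end{enumerate}
For $\kappa=0$ and every $d$, the flow is full over every differential field of functions meromorphic on $\CC$ that contains $\CC(t)$.
\end{theorem}

In an isotropic potential the blocks of $W_0$ evolve independently. For any simple $W_0$ we therefore obtain two criteria. \emph{All displacements are elementary if and only if $A_0B_0=B_0A_0$. All are Liouvillian if and only if every indecomposable block has size at most two.}

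For the second theorem, let $V_1,K,\Lambda,D$ be real analytic near $t=0$. Let $F_{\rm cl}$ be the differential field generated over $\CC(t)$ by their entries and by the entries of all solutions of Eq.~\eqref{eq:moments}. Working over $F_{\rm cl}$ treats the whole classical motion as known, even when it involves Mathieu functions, as in a Paul trap. Let $k_0$ be the countable field generated over $\QQ$ by the Taylor coefficients of $V_1,K,\Lambda,D$ at $t=0$.

\begin{theorem}
\label{thm:general}
Let $d\ge2$, and let $W_*=A_*+iB_*$ be simple and indecomposable. Let $k$ be the field generated over $k_0$ by the entries of $A_*$ and $B_*$. For every $\lambda>0$ that is transcendental over $k$, the flow with $W_0=\lambda W_*$ is full over $F_{\rm cl}$. Moreover, the flow is full over $F_{\rm cl}$ for Lebesgue-almost every $W_0$.
\end{theorem}

Thus, for almost every planar packet, the quadrature \eqref{eq:theta} cannot be replaced by algebraic operations on the classical solution. For almost every packet with $d\ge3$, no finite number of quadratures suffices.

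\section{Proof Architecture}
\label{sec:architecture}

This section proves Theorem~\ref{thm:isotropic}. The matrix $W_0$ is simple and indecomposable throughout, and the motion is free until the final step. We show that the monodromy group is generated by reflections, is irreducible, and is infinite. These three properties force $G=O(d,\CC)$.

\subsection{Reflections in Complex Time}
\label{subsec:reflections}

For free motion, $C=C_0+tP_0$ and $\Sigma=\Sigma_0+t(C_0+C_0^\T)+t^2P_0$. The width matrix is $W(t)=W_0(I+tW_0)^{-1}$, and $A=\re W$ for real $t$. Write $W_0=\sum_jw_jE_j$ in terms of its rank-one spectral projectors. Each $E_j$ is a polynomial in $W_0$, so $E_j^\T=E_j$. Positivity of $B_0$ gives $\im w_j>0$, so the $d$ distinct points $t_j=-1/w_j$ lie in the upper half-plane. The continuation of $A$ to complex time is
\begin{equation}
A(t)=\frac12\sum_{j=1}^d\left(\frac{E_j}{t-t_j}+\frac{\bar E_j}{t-\bar t_j}\right).
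\label{eq:fuchs}
\end{equation}
The general identity
\begin{equation}
\frac{d}{dt}\log\det\Sigma=2\tr A
\label{eq:trace}
\end{equation}
shows that $\det\Sigma$ has exactly $2d$ zeros, all simple.

Let $t_*$ be a pole with residue $E/2$, and put $z=t-t_*$. No two eigenvalues of $E/2$ differ by a nonzero integer. The local theory of simple poles \cite[Ch.~4, Thm.~4.1]{Coddington} therefore puts every branch of $Y$ in the form
\begin{equation}
Y=\Theta(z)\,(I-E+z^{1/2}E)\,Y_*,
\label{eq:local}
\end{equation}
where $\Theta$ is holomorphic, $\Theta(0)=I$, and $Y_*$ is constant and invertible. In particular, $Y=O(1)$ and $Y^{-1}=O(|z|^{-1/2})$. At infinity $A=I/t+O(t^{-2})$, so each branch of $Y/t$ is holomorphic and invertible there.

Continuation around a loop based at $0$ sends $Y$ to $YR$. The matrices $R$ form the monodromy group $\Gamma$. Continuation fixes every function meromorphic on $\CC$, so $\Gamma\subseteq G\subseteq O(d,\CC)$ for each field allowed in Theorem~\ref{thm:isotropic}. By Eq.~\eqref{eq:local}, a loop around one pole gives a matrix conjugate to $I-2E$. An orthogonal matrix of this type is a \emph{reflection}
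\[
r_a=I-2aa^\T,\qquad a\in\CC^d,\quad a^\T a=1.
\]
Hence $\Gamma$ is generated by $2d$ reflections.

Finally, $A(\bar t)=\overline{A(t)}$ and $Y(0)$ is real, so the mirror image of a loop has monodromy $\bar R$. Since $R^*=\bar R^{-1}$, the group $\Gamma$ is closed under the Hermitian adjoint.

\subsection{Irreducibility}

\begin{lemma}
\label{lem:irreducible}
The group $\Gamma$ acts irreducibly on $\CC^d$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Hermitian projector onto an invariant subspace. It commutes with $\Gamma$, because $\Gamma$ is closed under adjoints. Thus $Z=Y\Pi Y^{-1}$ is single-valued. It is $O(|z|^{-1/2})$ at each pole, so these singularities are removable. It is also bounded at infinity, and is therefore constant.

Now $0=\dot Z=[A,Z]$. Taking residues shows that $Z$ commutes with $W_0$ and $\bar W_0$, and hence with $A_0$ and $B_0$. Since $W_0$ is simple, $Z$ is a polynomial in $W_0$ and is symmetric. The real symmetric matrices $\re Z$ and $\im Z$ commute with $A_0$ and $B_0$, so their eigenspaces are common invariant subspaces. By indecomposability, $Z$ is scalar. Therefore $\Pi=0$ or $\Pi=I$.
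\end{proof}

\subsection{Exclusion of Finite Monodromy}

Irreducible finite reflection groups exist in every dimension, and any of them would make the trajectories algebraic. The main step of the proof excludes all of them at once. Its use of positivity and high-order contact at a boundary point is in the spirit of the rigidity theorem of Burns and Krantz \cite{Burns}.

\begin{lemma}
\label{lem:infinite}
If $d\ge2$, then $\Gamma$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is finite. For $R\in\Gamma$, the matrix $R^*R\in\Gamma$ is positive definite and has finite order, so it equals $I$. Thus $R$ is both unitary and orthogonal, and hence real. Consider the symmetric matrix
\[
M=Y^\T Y,\qquad \dot M=2Y^\T AY.
\]
Its branches are related by $M\mapsto R^\T MR$ with $R$ real orthogonal.

\emph{Step 1: boundary behavior.} Every branch of $\dot M$ is real on the real axis. Near a pole, Eq.~\eqref{eq:local} and $E^\T=E=E^2$ give
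\[
\dot M=Y_*^\T(I-E+z^{1/2}E)\Big(\frac Ez+O(1)\Big)(I-E+z^{1/2}E)Y_*=O(1).
\]
At infinity, each branch of $M$ has a Laurent series with real coefficients and a pole of order two. The derivative of a Laurent series has no $t^{-1}$ term, so
\begin{equation}
\dot M=M_2t+M_1+O(t^{-2}),
\label{eq:gap}
\end{equation}
with $M_2$ and $M_1$ real symmetric. The least eigenvalue $\mu$ of $M_2$ is the same on all branches.

\emph{Step 2: positivity.} In the upper half-plane with the poles removed, define
\[
H(t)=\im\big(\dot M(t)-\mu tI\big),\qquad u(t)=\lambda_{\min}\big(H(t)\big).
\]
The matrix $H$ is real symmetric and its branches are orthogonally similar, so $u$ is single-valued and continuous. Locally, $u$ is the minimum of the harmonic functions $e^\T He$ over real unit vectors $e$. Hence $u$ is superharmonic. It is bounded near each pole, so it extends superharmonically across the poles \cite[\S3.6]{Ransford}. It vanishes on the real axis, and by Eq.~\eqref{eq:gap} it tends to zero at infinity. The minimum principle gives $u\ge0$. Every branch of $H$ is therefore positive semidefinite.

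\emph{Step 3: rigidity.} Fix a branch near infinity and a real unit vector $e$ with $M_2e=\mu e$. The function
\[
h(t)=e^\T\dot M(t)e-\mu t-e^\T M_1e
\]
satisfies $\im h=e^\T He\ge0$ for $\im t>0$. If $h\not\equiv0$, then Eq.~\eqref{eq:gap} gives $h\sim ct^{-n}$ with real $c\ne0$ and $n\ge2$. On a large semicircle $t=re^{i\phi}$, the leading term of $\im h$ is $-cr^{-n}\sin n\phi$. This takes both signs for $0<\phi<\pi$, a contradiction. Hence $h\equiv0$.

Semidefiniteness now gives $He=0$ on an open set. There the holomorphic vector $\dot Me-\mu te$ is real, and so it is constant. Thus $\ddot Me=\mu e$ identically. Continuing this identity around loops gives $\ddot M(Re)=\mu Re$ for every $R\in\Gamma$. The vectors $Re$ span $\CC^d$ by Lemma~\ref{lem:irreducible}, so $\ddot M=\mu I$.

It follows that $M$ is a polynomial. Being single-valued, it commutes with $\Gamma$, and Schur's lemma gives $M=m(t)I$ for a polynomial $m$. Then $\det\Sigma=\det M=m^d$. Since $\det\Sigma$ has simple zeros, $d=1$.
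\end{proof}

\subsection{From Reflections to the Orthogonal Group}

The next statement belongs to a known family of density results for reflection groups \cite[\S4.4]{Deligne}, \cite{Benoist}. We include a proof of the form needed here.

\begin{lemma}
\label{lem:dense}
Let $G\subseteq O(d,\CC)$ be Zariski closed. If $G$ contains an infinite irreducible group $\Gamma$ generated by reflections, then $G=O(d,\CC)$.
\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak g$ of $G$ is nonzero because $G$ is infinite. Write $u\cdot v=u^\T v$ and $u\wedge v=uv^\T-vu^\T$, and take orthogonality with respect to this bilinear product. The set $\mathcal R=\{a:a\cdot a=1,\ r_a\in\Gamma\}$ is $\Gamma$-invariant, so it spans $\CC^d$. For $a\in\mathcal R$, let $\mathcal S_a=\{u:u\wedge a\in\mathfrak g\}$. This subspace contains $a$ and has three properties.

(1) \emph{If $\omega\in\mathfrak g$, then $\omega a\in\mathcal S_a$.} Indeed, $\omega-r_a\omega r_a=2(\omega a)\wedge a$.

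(2) \emph{If $u,v\in\mathcal S_a$, then $u\wedge v\in\mathfrak g$.} It suffices to take $u,v\perp a$, and then $[u\wedge a,v\wedge a]=-u\wedge v$. Consequently, $b\in\mathcal R\cap\mathcal S_a$ implies $\mathcal S_a\subseteq\mathcal S_b$, and equality follows by symmetry.

(3) \emph{If $u\in\mathcal S_a\cap a^\perp$ and $b\in\mathcal R$, then $(u\cdot b)b\in\mathcal S_a$.} The vector $u'=(u\wedge a)b=(a\cdot b)u-(u\cdot b)a$ lies in $\mathcal S_a$, and it lies in $\mathcal S_b$ by (1). Applying (1) again gives $(u'\wedge b)a=(a\cdot b)u'+(u\cdot b)b\in\mathcal S_a$.

Choose $\omega\in\mathfrak g$ and $a\in\mathcal R$ with $u=\omega a\ne0$. Then $u\in\mathcal S_a\cap a^\perp$. Choose $b\in\mathcal R$ with $u\cdot b\ne0$. By (3) and (2), $\mathcal S_a=\mathcal S_b=:\mathcal S$. The hyperplanes $\mathcal S\cap a^\perp$ and $\mathcal S\cap b^\perp$ of $\mathcal S$ differ, since only the first contains $u$, so together they span $\mathcal S$. By (3), any $c\in\mathcal R\setminus\mathcal S$ is orthogonal to both, and hence to $\mathcal S$. Every reflection in $\Gamma$ therefore preserves $\mathcal S$, and irreducibility gives $\mathcal S=\CC^d$. By (2), $G$ contains $SO(d,\CC)$. It also contains a reflection.
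\end{proof}

\subsection{Completion of the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:isotropic}]
Take $\kappa=0$ first. For $d=1$, the function $X=\sqrt{\Sigma/\Sigma_0}$ is algebraic and $\Gamma=\{\pm1\}$. For $d\ge2$, Lemmas~\ref{lem:irreducible}--\ref{lem:dense} show that the flow is full. Proposition~\ref{prop:full} then gives (iii).

For $d=2$, the quartic $\Delta$ has distinct roots, so $y^2=\Delta(t)$ is an elliptic curve with holomorphic differential $dt/y$. The numerator $\nu$ in Eq.~\eqref{eq:theta} has degree at most two, because its cubic terms cancel. The polynomial $\Sigma_{11}$ has degree two and is positive on $\RR$, so its zeros are simple. Thus $d\theta=(\nu/\Sigma_{11})\,dt/y$ can have poles only over these zeros. At such a zero,
\[
\nu=-\tfrac12\dot\Sigma_{11}\Sigma_{12},\qquad y^2=-\Sigma_{12}^2.
\]
There is no pole if $\Sigma_{12}=0$. Otherwise the poles are simple, with residues $\pm i/2$.

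Suppose that a nonzero displacement is elementary. The vector $\zeta=L^{-1}\xi$ satisfies $\zeta_1+i\zeta_2=e^{-i\theta}(\zeta_1(0)+i\zeta_2(0))$, so $\theta$ is elementary. Liouville's theorem on integration in finite terms \cite{Rosenlicht} then writes $d\theta$ as an exact differential plus a constant linear combination of logarithmic differentials, all of functions in $\CC(t,y)$. Express the constants rationally through $\QQ$-independent numbers $b_1=i/2,b_2,\dots$ and clear denominators. This gives
\[
n\,d\theta=dv_0+\sum_{j\ge1}b_j\frac{dv_j}{v_j},\qquad v_j\in\CC(t,y),
\]
with an integer $n\ge1$. The function $v_0$ is constant, since $d\theta$ has no multiple pole. Comparing residues shows that for $j\ge2$ the function $v_j$ has no zeros or poles, so it too is constant. Hence $e^{-2in\theta}$ is a constant multiple of $v_1$, and $X$ is algebraic. This contradicts Lemma~\ref{lem:infinite} and proves (ii).

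For general $\kappa$ we use the lens transformation \cite{Niederer}. The forcing does not enter Eq.~\eqref{eq:flow}. Let $c_1$ and $c_2$ solve $\ddot c=-\kappa c$ with initial data $(1,0)$ and $(0,1)$, and put $\tau=c_2/c_1$. The width matrix is $W=\dot QQ^{-1}$, where $Q=c_1(I+\tau W_0)$. Thus
\[
W(t)=\frac{\dot c_1}{c_1}I+\dot\tau\,W_{\rm free}(\tau),\qquad X(t)=c_1(t)\,X_{\rm free}(\tau(t)).
\]
The functions $c_1$, $\tau$, and the local inverse of $\tau$ are elementary. This substitution and its inverse therefore preserve both the elementary and the Liouvillian classes.
\end{proof}

\section{Illustrative Examples}
\label{sec:examples}

\subsection{A Planar Packet with Elliptic Trajectories}

Consider the free packet $\Psi_0\propto\exp(-\frac12x_1^2-x_2^2+ix_1x_2)$. Its width matrix is indecomposable and has the distinct eigenvalues $(3i\pm\sqrt3)/2$. Equations \eqref{eq:moments} and \eqref{eq:initial} give
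\[
\Sigma=\frac14\begin{pmatrix}2+3t^2&3t\\3t&1+6t^2\end{pmatrix},\qquad
C=\frac14\begin{pmatrix}3t&1\\2&6t\end{pmatrix}.
\]
All trajectories follow from Eq.~\eqref{eq:planar} with
\begin{equation}
\theta(t)=\sqrt2\int_0^t\frac{(1-3s^2)\,ds}{(2+3s^2)\sqrt{1+3s^2+9s^4}}.
\end{equation}
Any other choice of $\theta$ would transport the density equally well. This benchmark therefore detects trajectory errors that no comparison of densities can reveal.

\subsection{A Free Packet with No Closed-Form Trajectory}
\label{subsec:threeD}

In three dimensions, take
\begin{equation}
\Psi_0\propto\exp\Big(-\tfrac12(x_1^2+2x_2^2+3x_3^2)+i(x_1x_2+x_2x_3)\Big),\qquad
W_0=\begin{pmatrix}i&1&0\\1&2i&1\\0&1&3i\end{pmatrix}.
\label{eq:example}
\end{equation}
Since $\det((z+2i)I-W_0)=z^3-z$, the eigenvalues are $2i$ and $2i\pm1$. The invariant subspaces of $B_0$ are coordinate subspaces, and $A_0$ preserves no nontrivial one. Theorem~\ref{thm:isotropic} applies.

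The freely evolving wavefunction is elementary. Yet, apart from the stationary center, no trajectory has even one Liouvillian coordinate. This remains true if every function of $t$ that is meromorphic on $\CC$, such as the Airy, gamma, and Weierstrass functions, is admitted as known.

\subsection{The Role of Distinct Eigenvalues}

Simplicity cannot be dropped from Theorem~\ref{thm:isotropic}. Let $d=3$ and $K=I$, and put
\[
n=\frac{e_1+ie_2}{\sqrt2},\qquad S=\tfrac12(ne_3^\T+e_3n^\T),\qquad J=e_2e_1^\T-e_1e_2^\T.
\]
The classical solution $Q=e^{it}I+e^{-it}S$ gives the width matrix
\[
W(t)=i(I-e^{-2it}S)(I+e^{-2it}S)^{-1},
\]
whose imaginary part is positive definite because $\|S\|=\frac12$. Since $S^2\ne0=S^3$, the matrix $W_0$ has a single Jordan block and is indecomposable. However, $Jn=-in$ implies $W(t)=e^{2tJ}W_0e^{-2tJ}$. The density rotates rigidly, and $X(t)=e^{2tJ}e^{t(A_0-2J)}$ is elementary.

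\subsection{Recursive Generation of Benchmark Trajectories}

A packet without closed-form trajectories can still serve as a rigorous benchmark. Taylor continuation with majorant bounds is a standard method \cite{Hoeven}, and for free packets it takes a particularly simple form. Norms below are spectral norms.

\begin{proposition}
\label{prop:recurrence}
Let the motion be free, with any $d$ and any $W_0$. Let $\beta>0$ be the least eigenvalue of $(W_0^{-1})^*B_0W_0^{-1}$. For real $t$, set $T_0=I$, $U_{-1}=0$, and
\begin{equation}
U_n=W(t)\,(T_n-U_{n-1}),\qquad T_{n+1}=\frac{\re U_n}{n+1}.
\label{eq:recurrence}
\end{equation}
For $0<h\le\beta/2$, the matrix $\widehat T(t)=\sum_{n=0}^NT_nh^n$ satisfies
\[
\|X(t+h)X(t)^{-1}-\widehat T(t)\|\le2^{-N}.
\]
The product $\widehat X=\widehat T((m-1)h)\cdots\widehat T(0)$ satisfies
\[
\big\|\Sigma(mh)^{-1/2}\big(\widehat X-X(mh)\big)\Sigma_0^{1/2}\big\|\le(1+2^{-N}\chi)^m-1,
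\]
where $\chi=\max_{1\le j\le m}\|\Sigma(jh)^{-1/2}\|\,\|\Sigma((j-1)h)^{1/2}\|$.
\end{proposition}

\begin{proof}
For a unit vector $v$, we have $\im v^*(tI+W_0^{-1})v\le-\beta$. Hence $\|W(t)\|\le1/\beta$. Put $T(h)=X(t+h)X(t)^{-1}$ and $U(h)=W(t+h)T(h)$. Then $dT/dh=\re U$ and $(I+hW(t))U=W(t)T$. Comparing Taylor coefficients gives Eq.~\eqref{eq:recurrence}. By induction, $\|T_n\|\le\beta^{-n}$ and $\|U_n\|\le(n+1)\beta^{-n-1}$. Summing the geometric tail proves the first bound.

Multiply the $j$th step by $\Sigma(jh)^{-1/2}$ on the left and $\Sigma((j-1)h)^{1/2}$ on the right. By Eq.~\eqref{eq:invariant}, the exact step becomes a real orthogonal matrix, and its error is at most $2^{-N}\chi$. Expanding the product proves the second bound.
\end{proof}

If $A_0$, $B_0$, and $h$ are rational, the recurrence uses only rational arithmetic, so there is no rounding error to add to these bounds.

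\section{Scalability to Coupled, Driven, and Open Systems}
\label{sec:general}

We now prove Theorem~\ref{thm:general}. A very narrow packet spreads before the potential or the bath can act, so it inherits the monodromy of free motion. An algebraic argument then removes the restriction to narrow packets.

\subsection{Narrow Packets}

Let the coefficients be holomorphic for $|t|<r$. Equations \eqref{eq:moments} are linear, so every element of $F_{\rm cl}$ is meromorphic in this disc. Take $W_0=W_*/\epsilon$, and set $t=\epsilon s$, $\Sigma=\epsilon\tilde\Sigma$, $C=\tilde C$, and $P=\tilde P/\epsilon$. The rescaled initial data are those of $W_*$. With primes denoting $d/ds$ and coefficients evaluated at $\epsilon s$,
\begin{align*}
\tilde\Sigma'&=\tilde C+\tilde C^\T,\qquad \tilde C'=\tilde P-\epsilon\Lambda\tilde C-\epsilon^2K\tilde\Sigma,\\
\tilde P'&=-\epsilon(\Lambda\tilde P+\tilde P\Lambda^\T)-\epsilon^2(K\tilde C^\T+\tilde CK-2D),
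\end{align*}
and $X'=\tilde C\tilde\Sigma^{-1}X$. At $\epsilon=0$ this is the free problem for $W_*$. On any fixed disc in $s$, the rescaled moments are jointly holomorphic in $(s,\epsilon)$ for small complex $\epsilon$.

Fix small disjoint discs around the $2d$ poles of the free problem. Also fix loops from $0$, one around each disc, whose monodromies generate $\Gamma$. By Rouch\'e's theorem, for small $|\epsilon|$ each loop avoids the zeros of $\det\tilde\Sigma$ and surrounds exactly one, which is simple. There the adjugate of $\tilde\Sigma$ has rank one, so the residue of $\tilde C\tilde\Sigma^{-1}$ has rank at most one. Its trace is $\frac12$ by Eq.~\eqref{eq:trace}. The residue is therefore half of a rank-one projector, and Eq.~\eqref{eq:local} applies.

It follows that the monodromies $R_j(\epsilon)$ of $X\tilde\Sigma(0)^{1/2}$ along the fixed loops are reflections in $O(d,\CC)$. They are holomorphic in $\epsilon$ on a disc about $0$. Let $\Gamma_\epsilon$ be the group they generate. For small $\epsilon>0$ the loops lie in $|t|<r$, so $\Gamma_\epsilon$ is contained in the Galois group over $F_{\rm cl}$.

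By Lemma~\ref{lem:irreducible} and Burnside's theorem, some $d^2$ words in the $R_j(0)$ form a basis of the matrix algebra. They remain a basis for small $\epsilon$, so $\Gamma_\epsilon$ is irreducible. By Lemma~\ref{lem:infinite}, there is an infinite sequence of words with distinct values at $\epsilon=0$. By holomorphy, any two of these words agree for only countably many $\epsilon$. Thus $\Gamma_\epsilon$ is infinite outside a countable set. Lemma~\ref{lem:dense} shows that the flow is full for all but countably many small $\epsilon>0$.

The field $k$ is countable. We may therefore choose $\lambda_1>0$, transcendental over $k$, such that the flow for $\lambda_1W_*$ is full.

\subsection{Packets of Arbitrary Width}

Let $\lambda>0$ be any number transcendental over $k$. Extending $\lambda_1$ and $\lambda$ to transcendence bases gives a field automorphism $\sigma$ of $\CC$ that fixes $k$ and sends $\lambda_1$ to $\lambda$. Let $\sigma$ act on formal Laurent series in $t$ through their coefficients. This action commutes with $d/dt$ and fixes $V_1,K,\Lambda,D$. It permutes the power series solutions of Eq.~\eqref{eq:moments}, all of which converge. Hence $\sigma(F_{\rm cl})=F_{\rm cl}$.

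Let $\Sigma_*,C_*,P_*$ be the initial moments for $W_*$; their entries lie in $k$. The initial moments for $\lambda W_*$ are $\Sigma_*/\lambda$, $C_*$, and $\lambda P_*$. Uniqueness of power series solutions therefore gives $\sigma(X_{\lambda_1})=X_\lambda$.

If a Galois automorphism $g$ sends $X_{\lambda_1}$ to $X_{\lambda_1}R$, then $\sigma g\sigma^{-1}$ fixes $F_{\rm cl}$ and sends $X_\lambda$ to $X_\lambda\sigma(R)$. In terms of $X$, fullness means that every $R$ with $R\Sigma_*R^\T=\Sigma_*$ occurs. This set is defined over $k$, so $\sigma$ maps it onto itself. The flow for $\lambda W_*$ is therefore full.

It remains to prove the statement for almost every $W_0$. Each of the following properties holds outside a null set.
\begin{itemize}
\item $W_0$ is simple, because its discriminant is a nonzero polynomial.
\item $B_0$ has distinct eigenvalues, and $A_0$ has no zero entry in the eigenbasis of $B_0$. Then $W_0$ is indecomposable.
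\item The $d(d+1)$ independent entries of $A_0$ and $B_0$ are algebraically independent over $k_0$. This excludes only countably many hypersurfaces.
\end{itemize}
For such a $W_0$, take $\lambda=(B_0)_{11}$ and $W_*=W_0/\lambda$. Then $\lambda$ is transcendental over the corresponding field $k$, and the flow is full. This completes the proof of Theorem~\ref{thm:general}. \qed

\medskip
For an explicit instance, multiply the matrix in Eq.~\eqref{eq:example} by $\pi$. The resulting packet has no Liouvillian off-center trajectory in any three-dimensional coupled oscillator with rational force constants, friction, and diffusion. The same holds under sinusoidal forcing with rational amplitude and frequency.

\section{Conclusions}

The one-dimensional trajectory formula \eqref{eq:quantile} extends to every planar Gaussian at the cost of one quadrature, including coupled and dissipative dynamics. It has no general extension by quadratures to three or more dimensions, even for a free particle. For constant isotropic curvature and a simple width matrix, the sizes of the indecomposable blocks decide exactly whether the trajectories are elementary, elliptic, or non-Liouvillian.

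These results tell a symbolic engine such as that of Ref.~\cite{Maddox} what it can deliver. It can use Eq.~\eqref{eq:quantile} on independent blocks of size one and Eq.~\eqref{eq:planar} on blocks of size two. Larger blocks generically need other means, such as the recurrence \eqref{eq:recurrence} for free motion. We leave open the classification for repeated eigenvalues, an explicit description of the exceptional packets in anisotropic potentials, and the corresponding questions for superpositions.

\section*{Data Availability}
No data or code were generated. All examples were derived analytically.

\begin{thebibliography}{99}

\bibitem{Heller} E. J. Heller, Time-dependent approach to semiclassical dynamics, J. Chem. Phys. 62 (1975) 1544.

\bibitem{Hagedorn} G. A. Hagedorn, Semiclassical quantum mechanics I, Commun. Math. Phys. 71 (1980) 77.

\bibitem{Bohm} D. Bohm, A suggested interpretation of the quantum theory in terms of ``hidden'' variables I, Phys. Rev. 85 (1952) 166.

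\bibitem{Holland} P. R. Holland, The Quantum Theory of Motion, Cambridge University Press, 1993.

\bibitem{Wyatt} R. E. Wyatt, Quantum Dynamics with Trajectories, Springer, 2005.

\bibitem{Maddox} J. B. Maddox, I. Gilani, C. M. Heck, C. S. Mattingly, GWPTools: An extensible Wolfram Language framework for time-dependent Gaussian wave packet dynamics, arXiv:2610.17683 (2026).

\bibitem{Antil} H. Antil, A. Kaltenbach, S. Shah, QH-GEM: Quantum-hydrodynamic generative modeling, arXiv:2608.27216 (2026).

\bibitem{Mousavi} S. V. Mousavi, Trajectory-based measure of nonlocality in the double Caldeira--Leggett formalism, arXiv:2509.13856 (2025).

\bibitem{Dey} S. Dey, A. Fring, Quantum-classical diagnostics and Bohmian inequivalence for higher time-derivative Hamiltonians, arXiv:2603.15395 (2026).

\bibitem{Arnaud} J. A. Arnaud, H. Kogelnik, Gaussian light beams with general astigmatism, Appl. Opt. 8 (1969) 1687.

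\bibitem{Bekshaev} A. Bekshaev, K. Y. Bliokh, M. Soskin, Internal flows and energy circulation in light beams, J. Opt. 13 (2011) 053001.

\bibitem{Dyson} F. J. Dyson, Dynamics of a spinning gas cloud, J. Math. Mech. 18 (1968) 91.

\bibitem{Abdelgalil} M. Abdelgalil, T. T. Georgiou, The holonomy of optimal mass transport: The Gaussian-linear case, arXiv:2408.14707 (2024).

\bibitem{Contopoulos} G. Contopoulos, A. C. Tzemos, C. Efthymiopoulos, Partial integrability of 3-d Bohmian trajectories, arXiv:1703.08494 (2017).

\bibitem{Morales} J. J. Morales-Ruiz, A note on a differential Galois approach to path integrals, arXiv:1910.06365 (2019).

\bibitem{Caldeira} A. O. Caldeira, A. J. Leggett, Path integral approach to quantum Brownian motion, Physica A 121 (1983) 587.

\bibitem{PutSinger} M. van der Put, M. F. Singer, Galois Theory of Linear Differential Equations, Springer, 2003.

\bibitem{Coddington} E. A. Coddington, N. Levinson, Theory of Ordinary Differential Equations, McGraw-Hill, 1955.

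\bibitem{Burns} D. M. Burns, S. G. Krantz, Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary, J. Amer. Math. Soc. 7 (1994) 661.

\bibitem{Ransford} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{Deligne} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980) 137.

\bibitem{Benoist} Y. Benoist, P. de la Harpe, Adh\'erence de Zariski des groupes de Coxeter, Compos. Math. 140 (2004) 1357.

\bibitem{Rosenlicht} M. Rosenlicht, Integration in finite terms, Amer. Math. Monthly 79 (1972) 963.

\bibitem{Niederer} U. Niederer, The maximal kinematical invariance group of the harmonic oscillator, Helv. Phys. Acta 46 (1973) 191.

\bibitem{Hoeven} J. van der Hoeven, Fast evaluation of holonomic functions, Theoret. Comput. Sci. 210 (1999) 199.

\end{thebibliography}

\end{document}
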